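\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\CPICo}{\mathrm{C_{PIC1}}}
\DeclareMathOperator{\VolB}{VolB}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\Large A SHORT PROOF THAT PIC1 PINCHED MANIFOLDS\\ ARE FLAT OR COMPACT}
\author{Claude}
\date{Autonomous unpublished manuscript}

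\begin{document}
\parskip 8pt
\parindent 0pt
\maketitle

\begin{abstract}
\noindent
Deruelle, Lee, Schulze, Simon and Topping recently showed that complete non-compact PIC1 pinched manifolds are flat. They start from a Ricci flow constructed by Lee and Topping, overcome its possible collapsing by means of local lifts and two successive limits, and then quote the case of Euclidean volume growth. We show, by an elementary argument with geodesics, that on the universal cover the flow does not collapse at all. We also treat the non-collapsed case directly. This gives a short proof in every dimension $n\geq 3$ that uses only the existence of the flow and classical tools.
\end{abstract}

\section{Introduction}

A uniform positive lower bound on curvature forces a complete manifold to be compact. Pinching theorems ask whether the same is true when the lower bound is replaced by a scale-invariant condition, which requires only that the curvatures at each point are comparable to one another. The purpose of this paper is to give a simple proof of one such theorem. All manifolds are assumed to be connected.

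\subsection{Pinching theorems}

Hamilton conjectured that a complete non-compact three-manifold with $\Ric\geq\ep\,\Scal\geq0$, for some $\ep>0$, is flat. Following work of Chen and Zhu \cite{CZ}, this was established through the papers of Lott \cite{Lott}, Deruelle--Schulze--Simon \cite{DSS1} and Lee--Topping \cite{LT1}. In higher dimensions Ricci pinching does not even force Ricci flatness, according to recent examples of Yin \cite{Yin}. The conjecture does extend if one uses PIC1 pinching, which agrees with Ricci pinching when $n=3$. This is the result we reprove. The notation is explained in Section \ref{pic1_sect}.

\begin{thm}[{Main theorem; Deruelle--Lee--Schulze--Simon--Topping \cite{DLSST}}]
\label{main}
Let $(M^n,g)$ be a complete Riemannian manifold, $n\geq3$, and assume that
\begin{equation}
\label{pinch}
\calr_g-\ep\,\Scal_g\cdot\ci\in\CPICo
\end{equation}
at every point, for some constant $\ep\in(0,\frac1{n(n-1)})$. Then $g$ is flat or $M$ is compact.
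\end{thm}

The proof in \cite{DLSST} rests on two earlier theorems. The first supplies a Ricci flow. We write $K$ for sectional curvature.

\begin{thm}[{Lee--Topping; \cite{LT1} for $n=3$, \cite[Theorem 1.3]{LT2} for $n\geq4$}]
\label{exist}
Let $(M,g)$ be as in Theorem \ref{main}, with $M$ non-compact. Then $g$ is the initial metric of a smooth complete Ricci flow $g(t)$, $t\in[0,\infty)$, for which there are constants $c_0>0$ and $\ep_0\in(0,\frac1{n(n-1)})$ with
$$\calr_{g(t)}-\ep_0\,\Scal_{g(t)}\cdot\ci\in\CPICo\qquad\text{and}\qquad |K|_{g(t)}\leq c_0/t\qquad\text{for all }t>0.$$
\end{thm}

Lee and Topping deduced Theorem \ref{main} for manifolds of non-negative complex sectional curvature, and left the general case open \cite[Remark 1.4]{LT2}. The second theorem concerns the asymptotic volume ratio $\AVR(g)=\lim_{r\to\infty}\VolB_g(x_0,r)/(\omega_nr^n)$. Here $\VolB$ is the volume of a geodesic ball and $\omega_n$ is that of the unit ball in $\R^n$.

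\begin{thm}[{Deruelle--Schulze--Simon \cite[Theorem 1.3]{DSS2}}]
\label{dss}
If $(M,g)$ is as in Theorem \ref{main} and $\AVR(g)>0$, then $(M,g)$ is Euclidean space.
\end{thm}

A second proof was given by Chan--Lee--Peachey \cite[Corollary 6.3]{CLP}; for $n\geq 4$ see also \cite[Theorem C]{Yin}.

Like \cite{DLSST}, we take Theorem \ref{exist} as our starting point and do not reprove it. Our proof does not use Theorem \ref{dss}, the three-dimensional pinching theorem, or any result proved in \cite{DLSST}.

\subsection{Non-collapsing of the universal cover}

The flow of Theorem \ref{exist} belongs to the class of complete Ricci flows $(M,g(t))$, $t\in[0,\infty)$, that satisfy
\begin{equation}
\label{type3}
\Ric_{g(t)}\geq0\qquad\text{and}\qquad|K|_{g(t)}\leq c_0/t\qquad\text{for all }t>0.
\end{equation}
The difficulty addressed in \cite{Lott} and \cite{DLSST} is that such a flow might be collapsed at scale $\sqrt t$. Our main observation is that only the fundamental group can cause this.

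\begin{thm}
\label{inj}
Let $M$ be simply connected, and let $g(t)$, $t>0$, be a smooth family of complete metrics on $M$ with $\partial_tg\leq0$ and $K_{g(t)}\leq c_0/t$, where $c_0>0$. Then
$$\inj(M,g(t))\geq\pi\sqrt{t/c_0}\qquad\text{for all }t>0.$$
\end{thm}

For open manifolds of positive sectional curvature this bound follows from the estimate of Gromoll and Meyer \cite{GM}. Injectivity radius bounds for three-dimensional flows of positive Ricci curvature are studied by other methods in \cite{MZ}. Our proof combines Klingenberg's classical lifting of homotopies \cite{Kl,CE} with a continuation of geodesics in time.

A by-product is the following statement. It contains both \cite[Theorem 1.9]{DLSST}, where $\Ric_{g(0)}(x_0)>0$ is assumed, and \cite[Theorem 8.1]{DLSST}, where the flow is assumed to be weakly PIC1.

\begin{cor}
\label{gap}
If a complete Ricci flow satisfies \eqref{type3} and $g(0)$ is not flat, then for every $x_0\in M$ we have $\liminf_{t\to\infty}t\,\Scal_{g(t)}(x_0)>0$.
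\end{cor}

\subsection{Outline of the proof of Theorem \ref{main}}

We run the Ricci flow and pass to the universal cover. Theorem \ref{inj}, proved in Section \ref{inj_sect}, shows that the cover has Euclidean volume growth. A reader willing to quote Theorem \ref{dss}, as is done in \cite{DLSST}, can stop there: Section \ref{inj_sect} and Remark \ref{shortcut} then replace Sections 3--7 of that paper.

The remaining sections remove the need for Theorem \ref{dss}. If the flow is not flat, it has a parabolic blow-down of positive scalar curvature (Section \ref{blow_sect}). We apply one $L^1$ estimate for the Lichnerowicz heat equation (Section \ref{L1_sect}) twice. Applied to $\nabla^2u-g-2t\,\Ric$, where $u$ solves the heat equation with the initial data of Section \ref{hess_sect}, it shows that the blow-down is an expanding soliton. Applied to $\Ric$, it shows that such a soliton cannot be pinched. These steps are assembled in Section \ref{proof_sect}.

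The strategy of this second half is not new. Blowing down to a soliton goes back to \cite{CZ}, and the rapid decay of curvature on pinched expanders is well known; see \cite{CZ,Ni}. The use of the tensor $\nabla^2u-g-2t\,\Ric$ comes from \cite{DSS2}. The closest work is that of Chan--Lee--Peachey \cite{CLP}, who found that under weak PIC1 a suitable norm of this tensor is a subsolution of $\partial_t-\Delta-\Scal$, and deduced that flows coming out of cones are solitons. We shorten their argument by working in $L^1$ on the smooth flow, and by using the pinching to recover $\nabla u$ from $\nabla^2u$. As a result we need no metric cones, Gaussian heat kernel bounds, local maximum principles or uniform estimates for $u$.

\section{The PIC1 curvature condition}
\label{pic1_sect}

We regard algebraic curvature tensors as complex bilinear forms on $\Lambda^2\C^n$. The curvature tensor of a metric $g$ is denoted by $\calr_g$, and that of the unit sphere by $\ci$. The cone $\CPICo$ consists of those $\calr$ for which $\calr(\omega,\overline\omega)\geq0$ whenever $\omega$ is simple and $\ci(\omega,\omega)=0$; see \cite{Top}.

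Let $\{e_i\}$ be an orthonormal basis and write $K_{ij}$ for the sectional curvature of $e_i\wedge e_j$. Testing \eqref{pinch} on $\omega=e_i\wedge(e_j+\sqrt{-1}\,e_k)$, with $i,j,k$ distinct, gives $K_{ij}+K_{ik}\geq2\ep\,\Scal$. Averaging over $j$ and $k$ gives $\Ric\geq(n-1)\ep\,\Scal\cdot g$, and the trace of this inequality gives $\Scal\geq0$ because $n(n-1)\ep<1$. Hence
\begin{gather}
K_{ij}+K_{ik}\geq0\quad\text{for every orthonormal basis and all distinct }i,j,k,\label{two}\\
\Ric\geq\ep\,\Scal\cdot g\geq0.\label{ricpinch}
\end{gather}
Once the flow exists, these are the only consequences of pinching that we use. Note that \eqref{two} alone implies $\Ric\geq0$. It also implies the following inequality.

\begin{lem}
\label{alg}
If $n\geq3$ and \eqref{two} holds, then $2\sum_{i\neq j}K_{ij}\lambda_i\lambda_j\leq\Scal\,|\lambda|^2$ for all $\lambda\in\R^n$.
\end{lem}

\begin{proof}
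Let $\sum'$ denote the sum over ordered triples of distinct indices $i,j,k$. Since $\Scal=\sum_{i\neq j}K_{ij}$, the right-hand side minus the left-hand side equals
$$Q:=\sum_{i\neq j}K_{ij}(\lambda_i-\lambda_j)^2+{\sum}'K_{ij}\lambda_k^2.$$
We have $\sum'K_{ij}(\lambda_i-\lambda_j)\lambda_k=0$ by antisymmetry in $i,j$, and therefore
$$(n-2)Q={\sum}'K_{ij}(\lambda_i-\lambda_j-\lambda_k)^2+(n-3){\sum}'K_{ij}\lambda_k^2.$$
In the first sum, symmetry in $j,k$ lets us replace $K_{ij}$ by $\frac12(K_{ij}+K_{ik})\geq0$. The second term vanishes if $n=3$. If $n\geq4$ it is non-negative, because \eqref{two} gives $\sum_{j\neq i,k}K_{ij}\geq0$ for fixed $i\neq k$.
\end{proof}

\section{The injectivity radius estimate}
\label{inj_sect}

The idea is that two short geodesics with the same endpoints persist for all later times. A homotopy between them never gets longer, while the conjugate radius tends to infinity, so eventually the homotopy lifts to the tangent space.

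\begin{proof}[Proof of Theorem \ref{inj}]
Fix $x\in M$. Let $E_t:T_xM\to M$ be the exponential map of $g(t)$, and put
$$\rho(t):=\pi\sqrt{t/c_0},\qquad D_t:=\{v\in T_xM:|v|_{g(t)}<\rho(t)\}.$$
By Rauch comparison, $E_t$ is a local diffeomorphism on $D_t$. We must show that $E_s$ is injective on $D_s$ for each $s>0$.

\emph{Step 1: Short geodesics persist.}
Let $v\in D_s$ and $y=E_s(v)$. On the open set $U=\{(t,w):w\in D_t\}$, the requirement $E_t(v(t))=y$ with $v(s)=v$ is equivalent to the smooth initial value problem
\begin{equation}
\label{ode}
v'(t)=-\big((dE_t)_{v(t)}\big)^{-1}(\partial_tE_t)(v(t)),\qquad v(s)=v.
\end{equation}
Its solution defines $g(t)$-geodesics $\gamma_t(\tau)=E_t(\tau v(t))$, $\tau\in[0,1]$, from $x$ to $y$. Geodesics are critical for the energy among paths with fixed endpoints, so only the variation of the metric contributes to
$$\frac d{dt}|v(t)|^2_{g(t)}=\frac d{dt}\int_0^1|\dot\gamma_t|_{g(t)}^2\,d\tau=\int_0^1(\partial_tg)(\dot\gamma_t,\dot\gamma_t)\,d\tau\leq0.$$
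Thus $|v(t)|_{g(t)}\leq|v|_{g(s)}<\rho(s)\leq\rho(t)$ for $t\geq s$. Over bounded time intervals the solution therefore stays in a compact subset of $U$, and so it exists for all $t\geq s$.

\emph{Step 2: Lifting a homotopy at a late time.}
Suppose that $v_0,v_1\in D_s$ satisfy $E_s(v_0)=E_s(v_1)=y$. For $j=0,1$, let $v_j(t)$ and $\gamma^j_t$ be given by Step 1. As $M$ is simply connected, there is a smooth homotopy with fixed endpoints from $\gamma^0_s$ to $\gamma^1_s$. Let $\Lambda$ bound the $g(s)$-lengths of its paths, and choose $T>s$ with $\rho(T)>\Lambda$. Joining this homotopy to the families $\gamma^j_t$, $t\in[s,T]$, gives a homotopy
$$\gamma^0_T\simeq\gamma^0_s\simeq\gamma^1_s\simeq\gamma^1_T$$
with fixed endpoints. By Step 1 and $\partial_tg\leq0$, all of its paths have $g(T)$-length at most $\Lambda$.

By the Gauss lemma, a lift of such a path under $E_T|_{D_T}$ that starts at $0$ cannot leave the compact set $\{|w|_{g(T)}\leq\Lambda\}\subset D_T$. So each path lifts in its entirety, and since $E_T|_{D_T}$ is a local diffeomorphism the lifts vary continuously. Their endpoints lie in the discrete set $E_T^{-1}(y)\cap D_T$, and hence all coincide. The lift of $\gamma^j_T$ ends at $v_j(T)$, so $v_0(T)=v_1(T)$. Uniqueness for the differential equation in \eqref{ode} now gives $v_0=v_1$.
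\end{proof}

\section{Parabolic blow-downs}
\label{blow_sect}

In this section $(M,g(t))$ is a complete, simply connected Ricci flow satisfying \eqref{type3}, and $x_0\in M$. The distance distortion estimate of Hamilton and Perelman (\cite[Section 17]{H2}, \cite[Lemma 8.3]{Per}) provides $\beta=\beta(n,c_0)$ with
\begin{equation}
\label{dist}
d_{g(t)}\leq d_{g(0)}\leq d_{g(t)}+\beta\sqrt t.
\end{equation}
Since the volume measure is non-increasing in time, it follows that for all $L,t>0$,
\begin{equation}
\label{vol}
\VolB_{g(0)}\big(x_0,(L+\beta)\sqrt t\big)\geq\VolB_{g(t)}\big(x_0,L\sqrt t\big).
\end{equation}

\begin{rmk}
\label{shortcut}
Take $L=\pi/\sqrt{c_0}$. By Theorem \ref{inj} and G\"unther's volume comparison, the right-hand side of \eqref{vol} is at least the volume of the round $n$-sphere of radius $\sqrt{t/c_0}$. Letting $t\to\infty$ gives $\AVR(g(0))>0$. Applied to the universal cover of the flow in Theorem \ref{exist}, this reduces Theorem \ref{main} to Theorem \ref{dss}. We will not use this reduction.
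\end{rmk}

Given $t_i\to\infty$, the flows $g_i(t):=t_i^{-1}g(t_it)$ again satisfy \eqref{type3}. By Theorem \ref{inj} and Hamilton's compactness theorem \cite{H1}, a subsequence of $(M,g_i(t),x_0)$ converges smoothly to a complete pointed Ricci flow $(N,\bar g(t),\bar x)$, $t>0$, which we call a \emph{blow-down}. It satisfies \eqref{type3} and $\inj(N,\bar g(t))\geq\pi\sqrt{t/c_0}$.

\begin{lem}
\label{nonflat}
If $g(0)$ is not flat, then every blow-down has $\Scal_{\bar g(1)}>0$ throughout $N$.
\end{lem}

\begin{proof}
Suppose that $\Scal_{\bar g(1)}$ vanishes somewhere. On $N$ we have
$$0\leq(\partial_t-\Delta)\Scal=2|\Ric|^2\leq2\,\Scal^2.$$
So $\Scal\equiv0$ for $t\leq1$ by the strong maximum principle, and for $t\geq1$ by the weak maximum principle, the curvature being bounded there. Hence $\bar g(t)$ is Ricci flat and independent of $t$. Letting $t\to\infty$ in the bounds for its curvature and injectivity radius shows that it is Euclidean space.

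Now divide \eqref{vol} at $t=t_i$ by $\omega_nt_i^{n/2}$ and let $i\to\infty$. This gives $\AVR(g(0))(L+\beta)^n\geq L^n$ for every $L$, so $\AVR(g(0))\geq1$. By the equality case of Bishop--Gromov, $g(0)$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Pass to the universal cover and blow down along a sequence $t_i$ that realises the lower limit. That lower limit is then $\Scal_{\bar g(1)}(\bar x)$, which is positive by Lemma \ref{nonflat}.
\end{proof}

\section{An \texorpdfstring{$L^1$}{L1} estimate for the Lichnerowicz heat equation}
\label{L1_sect}

Along a Ricci flow, the Lichnerowicz heat equation for a symmetric $2$-tensor $h$ is
\begin{equation}
\label{lich}
\partial_th_{ij}=\Delta h_{ij}+2\calr_{ikjl}h_{kl}-\Ric_{ik}h_{kj}-\Ric_{jk}h_{ki}.
\end{equation}
It is solved by $\Ric$, and by $\nabla^2u$ whenever $\partial_tu=\Delta u$; see \cite[Lemmas 2.33 and 2.40]{CLN}. The right-hand side vanishes for $h=g$, so $g+2t\,\Ric$ is a solution too. We call a tensor \emph{$C^\infty$-bounded} if it and each of its spatial covariant derivatives are bounded in space and time.

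The next lemma is an integral counterpart of \cite[Lemma 3.2]{CLP}, where a different norm is used. For a related three-dimensional estimate see \cite{AC}.

\begin{lem}
\label{L1}
Let $(M^n,g(t))$, $t\in[0,1]$, $n\geq3$, be a complete Ricci flow whose curvature is $C^\infty$-bounded and satisfies \eqref{two}. Let $h$ be a $C^\infty$-bounded solution of \eqref{lich}, let $x_0\in M$, and put $d_1=d_{g(1)}(x_0,\cdot)$. Then
$$\int_M|h(1)|_{g(1)}\,e^{-d_1}\,d\mu_{g(1)}\leq e^{n+2}\int_M|h(0)|_{g(0)}\,e^{-d_1}\,d\mu_{g(0)}.$$
\end{lem}

\begin{proof}
Diagonalise $h$ at a point, with eigenvalues $\lambda_i$. By \eqref{lich} and Lemma \ref{alg},
$$(\partial_t-\Delta)|h|^2=-2|\nabla h|^2+4\sum_{i\neq j}K_{ij}\lambda_i\lambda_j\leq-2|\nabla h|^2+2\,\Scal\,|h|^2.$$
For $\delta>0$, the function $q=(|h|^2+\delta)^{1/2}$ has $|\nabla q|\leq|\nabla h|$, and so $(\partial_t-\Delta)q\leq\Scal\cdot q$.

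Take $\phi_1\in C_c^\infty(M)$ with $0\leq\phi_1\leq e^{-d_1}$, and let $\phi\geq0$ be the bounded solution of the backward heat equation $(\partial_t+\Delta)\phi=0$ with $\phi(\cdot,1)=\phi_1$. We claim that
\begin{equation}
\label{phi}
\phi(y,t)\leq e^{n+2}e^{-d_1(y)}\qquad\text{for all }y\in M,\ t\in[0,1].
\end{equation}
Fix $y$ and set $w(x,t)=(1+d_{g(t)}(x,y)^2)^{1/2}$. Since $\Ric\geq0$, we have $\partial_tw\leq0$, $|\nabla w|\leq1$ and $\Delta w\leq n$, in the sense of barriers. Therefore
$$\psi:=\exp\big(w+(n+1)(1-t)-d_1(y)\big)$$
satisfies $(\partial_t+\Delta)\psi\leq0$. It tends to infinity at spatial infinity, and $\psi(\cdot,1)\geq e^{-d_1}\geq\phi_1$ by the triangle inequality. The maximum principle gives $\phi\leq\psi$, and evaluating at $y$ gives \eqref{phi}.

By \eqref{phi} and interior estimates, $\phi$ and its derivatives decay exponentially in space, whereas volume grows at most polynomially. We may therefore differentiate under the integral and integrate by parts:
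$$\frac d{dt}\int_Mq\phi\,d\mu=\int_M\big((\partial_tq-\Scal\cdot q)\phi+q\,\partial_t\phi\big)\,d\mu\leq\int_M(\phi\Delta q-q\Delta\phi)\,d\mu=0.$$
Integrate over $[0,1]$, apply \eqref{phi} at $t=0$, and let $\delta\downarrow0$ and then $\phi_1\uparrow e^{-d_1}$.
\end{proof}

\section{A Hessian lemma}
\label{hess_sect}

For a complete manifold $(M,g)$ with base point $x_0$, we measure how far $g$ is from being a Hessian by
$$\ce(g):=\inf_{u\in C_c^\infty(M)}\int_M|\nabla^2u-g|_g\,e^{-d_g(x_0,\cdot)}\,d\mu_g.$$
The following is a form of a classical estimate of Cheeger and Colding \cite{CC}. We include a proof, based like theirs on Bochner's formula.

\begin{lem}
\label{hess}
If $(M,g)$ is complete and $\Ric_g\geq0$, then $\ce(\lambda g)\to0$ as $\lambda\downarrow0$.
\end{lem}

\begin{proof}
We work with the metric $\hat g=\lambda g$, and write $d=d_{\hat g}(x_0,\cdot)$ and $B_s=B_{\hat g}(x_0,s)$. Constants $C$ depend only on $n$, and $o(1)$ refers to $\lambda\downarrow0$. By Bishop--Gromov, $\mu(B_s)\leq\omega_ns^n$ and $\mu(B_s)\to\AVR(g)\,\omega_ns^n$ for each $s$.

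Suppose $\chi$ is monotone and $\chi(|\cdot|)\in C_c^\infty(\R^n)$, and let $D\chi(s)=\chi''(s)+\frac{n-1}s\chi'(s)$ be its Euclidean Laplacian. Then, as measures,
\begin{equation}
\label{radial}
\Delta(\chi(d))=(D\chi)(d)-\sigma_\chi,\qquad\text{where }|\sigma_\chi|(M)=o(1).
\end{equation}
Indeed, $\sigma_\chi$ is a measure of one sign by Laplacian comparison, and its total mass is
$$\int_M(D\chi)(d)\,d\mu\longrightarrow\AVR(g)\int_{\R^n}\Delta(\chi(|x|))\,dx=0.$$

Fix such a $\chi$ that is non-decreasing and equals $\frac12s^2-3$ for $s\in[0,2]$. Put $v=\chi(d)$ and $\kappa=(D\chi)(d)$, so that $\kappa=n$ on $B_2$. Define
$$u:=(1-\Delta)^{-1}(v-\kappa)=\int_0^\infty e^{-\tau}e^{\tau\Delta}(v-\kappa)\,d\tau,\qquad z:=u-v.$$
When $\Ric\geq0$ the heat semigroup increases neither supremum norms nor Lipschitz constants, so $|u|+|\nabla u|\leq C$. Also $\Delta u=\kappa+z$ is Lipschitz, so $u\in W^{3,p}_{loc}$ for all $p<\infty$. By \eqref{radial} we have $\Delta z=z+\sigma_\chi$, and testing this with the bounded Lipschitz function $z\in W^{1,2}(M)$ gives
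\begin{equation}
\label{z}
\int_M(z^2+|\nabla z|^2)\,d\mu=-\int_Mz\,d\sigma_\chi=o(1).
\end{equation}

Consider $P:=\frac12|\nabla u|^2-u-3$, which satisfies $|P|\leq C$. The same expression formed from $v$ vanishes almost everywhere on $B_2$, so \eqref{z} gives $\|P\|_{L^1(B_2)}=o(1)$. On $B_2$ we have $\Delta u=n+z$, and Bochner's formula yields
$$\Delta P\geq|\nabla^2u|^2+\langle\nabla u,\nabla z\rangle-\Delta u=|\nabla^2u-\hat g|^2+\langle\nabla u,\nabla z\rangle+z.$$
Multiply by $\zeta(d)$, where $\zeta$ is a fixed non-increasing cutoff that equals $1$ on $[0,1]$ and is supported in $[0,2)$. Using \eqref{z}, and \eqref{radial} for $\zeta$, we obtain
\begin{equation}
\label{small}
\int_{B_1}|\nabla^2u-\hat g|^2\,d\mu\leq\int_MP\,(D\zeta)(d)\,d\mu-\int_MP\,d\sigma_\zeta+o(1)=o(1).
\end{equation}

On a complete manifold $C_c^\infty(M)$ is a core for $\Delta$ in $L^2$, and Bochner's formula gives $\|\nabla^2\varphi\|_{L^2}\leq\|\Delta\varphi\|_{L^2}$ for $\varphi\in C_c^\infty(M)$. As $\|\Delta u\|_{L^2}\leq C$, we may replace $u$ by a function in $C_c^\infty(M)$ that still satisfies \eqref{small} and has $\|\nabla^2u\|_{L^2}\leq C$. For fixed $L\geq1$, use $L^2u$ as a competitor for the metric $L^2\hat g$. Treating $B_1$ and its complement separately, Cauchy--Schwarz gives
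$$\ce(L^2\lambda g)\leq L^n\int_M|\nabla^2u-\hat g|\,e^{-Ld}\,d\mu\leq L^n\big(o(1)+Ce^{-L}\big),$$
where we used $e^{-Ld}\leq e^{1-L}e^{-d}$ outside $B_1$. Hence $\limsup_{\lambda\downarrow0}\ce(\lambda g)\leq CL^ne^{-L}$, and we let $L\to\infty$.
\end{proof}

\section{Proof of the main theorem \ref{main}}
\label{proof_sect}

\begin{proof}
Assume that $M$ is not compact and $g$ is not flat. Take the flow of Theorem \ref{exist} and lift it to the universal cover, which we again call $M$. Choose $t_0>0$ so small that $g(t_0)$ is not flat, and replace $g(t)$ by $g(t_0+t)$. The new flow satisfies \eqref{type3}, \eqref{two} and \eqref{ricpinch}, with $\ep$ now standing for $\ep_0$. Its curvature is $C^\infty$-bounded by Shi's estimates.

Let $(N,\bar g(t),\bar x)$ be a blow-down, arising from $g_i(t)=t_i^{-1}g(t_it)$, and write $\bar g=\bar g(1)$. This metric inherits \eqref{two} and \eqref{ricpinch}, and its curvature is also $C^\infty$-bounded. By Lemma \ref{nonflat} and \eqref{ricpinch}, we have $\Ric_{\bar g}>0$ everywhere.

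\emph{Step 1: $(N,\bar g)$ is an expanding gradient soliton.}
Lemma \ref{hess} gives $\ce(g_i(0))\to0$. Choose a function in $C_c^\infty(M)$ that attains this infimum to within $1/i$. Let $u_i$ be the bounded solution of the heat equation along $g_i(t)$, $t\in[0,1]$, with this initial data. Then
$$h_i:=\nabla^2u_i-g_i(t)-2t\,\Ric_{g_i(t)}$$
is a $C^\infty$-bounded solution of \eqref{lich}. Its bounds depend on $i$, but the constant in Lemma \ref{L1} does not. That lemma and \eqref{dist} give
$$\int_M|h_i(1)|\,e^{-d_{g_i(1)}(x_0,\cdot)}\,d\mu_{g_i(1)}\leq e^{n+2+\beta}\big(\ce(g_i(0))+1/i\big)\longrightarrow0.$$
Transfer $g_i(1)$ and $f_i:=\frac12u_i(\cdot,1)$ to $N$ by the maps that realise the convergence. Then $g_i(1)\to\bar g$ locally smoothly, and
$$A_i:=\nabla^2f_i\longrightarrow A:=\Ric_{\bar g}+\tfrac12\bar g\qquad\text{in }L^1_{loc}(N).$$
On any compact set, $\Ric_{g_i(1)}$ is invertible for large $i$. There the Ricci identity for $g_i(1)$ can be written as
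$$\nabla f_i=\Ric^{-1}\big(\dv A_i-\nabla\tr A_i\big).$$
The right-hand side is a linear differential operator applied to $A_i$, and its coefficients converge smoothly. So $\nabla f_i$ converges in the sense of distributions to the smooth vector field
$$X:=\Ric^{-1}\big(\dv A-\nabla\tr A\big)=-\tfrac12\Ric^{-1}(\nabla\Scal)$$
on $(N,\bar g)$, where we used the contracted Bianchi identity. Differentiating once more gives $\nabla X=A$. The function $f:=|X|^2+\Scal$ then has gradient $2\,\Ric(X)+X+\nabla\Scal=X$. We conclude that
\begin{equation}
\label{sol}
\nabla^2f=\Ric+\tfrac12\bar g,\qquad\nabla\Scal=-2\,\Ric(\nabla f).
\end{equation}

\emph{Step 2: Its Ricci curvature is integrable.}
Since $\nabla^2f\geq\frac12\bar g$, the function $f$ has a unique critical point $p$, satisfies $f\geq f(p)+\frac14d_{\bar g}(p,\cdot)^2$, and has all its downward gradient lines converging to $p$. By \eqref{sol} and \eqref{ricpinch},
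$$\big\langle\nabla f,\nabla(e^{2\ep f}\Scal)\big\rangle=2e^{2\ep f}\big(\ep\,\Scal\,|\nabla f|^2-\Ric(\nabla f,\nabla f)\big)\leq0.$$
Thus $e^{2\ep f}\Scal$ is largest at $p$, and
$$|\Ric|\leq\Scal\leq\Scal(p)\,e^{-\ep d_{\bar g}(p,\cdot)^2/2}.$$
By Bishop--Gromov, $m:=\int_N|\Ric|\,d\mu_{\bar g}$ is finite.

\emph{Step 3: Scaling gives a contradiction.}
The vector field $X$ is complete because $\nabla X$ is bounded. Let $\Phi_t$, $t>0$, be the flow of $-X/t$ with $\Phi_1=\mathrm{id}$. By \eqref{sol}, $G(t):=t\,\Phi_t^*\bar g$ is a Ricci flow with $G(1)=\bar g$. For $s>0$, apply Lemma \ref{L1} to the flow $t\mapsto G(s+t)$ with $h=\Ric$. This gives
$$\int_N|\Ric_{G(s+1)}|\,e^{-d_{G(s+1)}(p,\cdot)}\,d\mu_{G(s+1)}\leq e^{n+2}\int_N|\Ric_{G(s)}|\,d\mu_{G(s)}=e^{n+2}\,m\,s^{\frac n2-1}.$$
Since $n\geq3$, the right-hand side tends to zero as $s\downarrow0$. Fatou's lemma then gives $\Ric_{\bar g}\equiv0$, which contradicts $\Ric_{\bar g}>0$.
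\end{proof}

\end{document}
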